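\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\Act}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\nnz}{nnz}

\begin{document}

\title{Sparse approximate inverses for pseudodifferential operators of any negative order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that inverse Galerkin matrices of elliptic operators of negative order are sparse up to an arbitrarily small relative error. For piecewise polynomials with $N$ degrees of freedom and any $\eps>0$, a matrix with $O(\eps^{-\beta}N)$ non-zero entries inverts the Galerkin matrix up to an error $\eps$ in the energy norm. We also construct an explicit quasi-diagonal preconditioner with $O(N)$ entries that gives uniformly bounded condition numbers. Both results hold in any dimension on shape regular meshes without a refinement history, and they cover the single-layer operator on polyhedral surfaces and screens. For orders $\le-4$, low polynomial degrees require an additional condition on the mesh.

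We further prove that near-field sparsity patterns cannot be optimal for orders in $(-2,0)$, and that no sparse matrix is optimal for orders in $(0,2]$.
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be an elliptic operator of order $-2s<0$ on a polyhedral domain or surface $\Gamma$ of dimension $n$, and let $\bA$ be the $N\times N$ matrix of a Galerkin discretization of
\[
  A\phi=f
\]
by piecewise polynomials. The main example is the single-layer operator, where $s=1/2$. The matrix $\bA$ is dense, and on quasi-uniform meshes of width $h$ its condition number grows like $h^{-2s}$, see \cite{AMT}. The simplest kind of preconditioner multiplies the residual by one sparse matrix $\bB$. In this paper we study how good such a matrix can be.

For $s=1$, F\"uhrer and Heuer \cite{FH} found optimal preconditioners that are \emph{quasi-diagonal},
\begin{equation}\label{eq:qd}
  \bB=\bI\bD\bI^t\qquad\text{with $\bD$ diagonal and $\bI$ sparse.}
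\end{equation}
In that case $A^{-1}$ behaves like the Laplacian, which is a local operator. For non-integer $s$ the inverse is non-local, and the known optimal preconditioners have a different structure. They use an operator of opposite order \cite{SW,SvV1} or several levels \cite{Oswald,FHPS,SvV2,Fuehrer}. In particular, Stevenson and van Veneti\"e \cite{SvV2} and F\"uhrer \cite{Fuehrer} achieve linear complexity for $0<s<1$ on locally refined, nested meshes. Written as matrices in the standard basis, all these preconditioners are dense. Sparse approximate inverses, on the other hand, are widely used in boundary element computations \cite{Vavasis,Chen,CDG}. Their patterns are usually taken from the near field. We know of no mesh-independent condition number bound for them in the case of the single-layer operator.

Accurate approximations of $\bA^{-1}$ are known in other formats. Faustmann, Melenk and Praetorius \cite{FMP} prove exponential convergence of $\mathcal H$-matrix approximations for the single-layer operator. Operators and solution operators become sparse after a change to a multiscale basis \cite{DHS,FP}. For point values of Green's functions of differential operators, where $s>n/2$ is an integer, there are approximate inverse Cholesky factors with $O(N\log^n(N/\eps))$ entries \cite{SKO}.

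In contrast to these works we keep the standard basis and allow only $O(N)$ matrix entries. Our results are the following.
\begin{itemize}
\item For every $s>0$ there is an explicit preconditioner of the form \eqref{eq:qd} with $O(N)$ entries and $\kappa(\bB\bA)\le C$ (Theorem~\ref{thm:qd}). It does not depend on $A$, except through $s$ and the energy space. For piecewise constants and $s<1$, each column of $\bI$ has at most two non-zero entries, as in \cite{FH}.
\item For every $\eps\in(0,1)$ there is a matrix $\bB_\eps$ with at most $C\eps^{-\beta}N$ non-zero entries and
$\|1-\bB_\eps\bA\|\le\eps$ in the energy norm (Theorem~\ref{thm:eps}). The operator may be non-symmetric or indefinite.
\item For the single-layer operator, every preconditioner that only couples elements at distance at most $kh$ has $\kappa(\bB\bA)\ge c\,h^{-1/2}/k$ (Theorem~\ref{thm:near}). For the hypersingular operator on a two-dimensional surface, every preconditioner with $O(N)$ entries has $\kappa(\bB\bA)\ge c\,h^{-1}$ (Theorem~\ref{thm:pos}).
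\end{itemize}
The first two results hold on all shape regular meshes if $s<2$ or if the polynomial degree is at least $\lfloor s\rfloor$. In the remaining cases we need a unisolvence condition, which quasi-uniform meshes satisfy.

The construction rests on one idea. The quadratic form of $\bA^{-1}$ is equivalent to a multilevel sum of squared differences of local means. Means over large cells make the matrix dense, and replacing them by single point values is unstable for $s\le n/2$. We replace each mean by the value at a random point of a Cantor set whose dimension lies between $n-2s$ and $n$, and we take the expectation of the resulting form. The lower bound on the dimension yields a trace inequality. The upper bound leaves room to make the Cantor sets of all cells essentially disjoint, so that each element is used only a few times. Finally, all cells use the \emph{same} random address. The elements along two Cantor sets are therefore matched with each other, and not coupled all to all.

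Several ingredients are classical. Lemma~\ref{lem:trace} is a discrete version of the trace theorem for fractal sets \cite{JW}. Our graph of cells is a hyperbolic filling, cf.~\cite{BS}. Section~\ref{sec:band} combines wavelet-type compression \cite{DHS} with the principle that inversion preserves off-diagonal decay \cite{DMS,Jaffard}. Spectral sparsification of graphs \cite{BSS,ACSS} also motivated this work. For piecewise constants and $s<1$, the mere existence of an optimal sparse preconditioner could be obtained by applying \cite{BSS} to a dense graph Laplacian derived from the Slobodetskij norm. That argument gives neither a formula nor arbitrary accuracy, and we do not use it.

Section~\ref{sec:main} introduces the setting and states the four theorems. They are proved in Sections~\ref{sec:proofqd}, \ref{sec:proofeps} and \ref{sec:proofneg}. Section~\ref{sec:matrix} describes the assembly of the lowest-order preconditioner. Two technical proofs are postponed to the appendices. The paper is theoretical, and no constants have been optimized.

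We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$. The constant $C$ may depend on $\Gamma$, $s$, the polynomial degree, the shape regularity, the fixed parameters of the construction, and the constants in the hypotheses. It never depends on $N$, the mesh sizes or $\eps$.

\section{Main results}\label{sec:main}

\subsection{Sobolev spaces \& norms}
Let $n\ge1$. The connected set $\Gamma\subset\R^d$ is either a bounded Lipschitz polyhedral domain ($d=n$) or a surface ($d=n+1$). By a surface we mean the boundary of a Lipschitz polyhedron, or a polyhedral part of it with Lipschitz boundary (a screen). We fix $s>0$, with $s<1$ for surfaces, and set
\[
  m:=\lfloor s\rfloor+1,\qquad \PP:=\{\text{polynomials on $\R^d$ of degree less than }m\}.
\]
Thus $\PP$ consists of the constants when $\Gamma$ is a surface. The $L^2(U)$ norm is $\|\cdot\|_U$. For $U=\Gamma$ we write $\|\cdot\|$, and $(\cdot,\cdot)$ is the scalar product.

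Let $V^m$ be $H^m(\Gamma)$ or $H_0^m(\Gamma)$. We call the second choice the Dirichlet case. For $0<t<m$ let $V^t:=[L^2(\Gamma),V^m]_{t/m,2}$ with dual space $V^{-t}$. The norms are $\|\cdot\|_{\pm t}$. Hence $(V^t,V^{-t})$ is $(H^t,\widetilde H^{-t})$ or $(\widetilde H^t,H^{-t})$, see \cite{CHM}.

We fix an integer $b\ge2$ with
\begin{equation}\label{eq:b}
  b^n-1>b^{n-2s}
\end{equation}
and put $\ell_j:=b^{-j}\diam\Gamma$. Every large $b$ satisfies \eqref{eq:b}, and $b=2$ does so for $n=2$, $s=1/2$. With $K(v,\tau):=\inf_{w\in V^m}(\|v-w\|+\tau\|w\|_m)$, the $K$- and $J$-methods of interpolation \cite[Chapter~3]{BL} give, for $0<t<m$, $v\in V^t$ and $w_j\in V^m$,
\begin{align}
  \sum_{j\ge0}\ell_j^{-2t}K(v,\ell_j^m)^2&\lesssim\|v\|_t^2,\label{eq:K}\\
  \Big\|\sum_{j\ge0}w_j\Big\|_t^2&\lesssim\sum_{j\ge0}\ell_j^{-2t}\big(\|w_j\|^2+\ell_j^{2m}\|w_j\|_m^2\big).\label{eq:J}
\end{align}

\subsection{Mesh \& discrete spaces}
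Let $\TT$ be a conforming, shape regular mesh of $n$-simplices on $\Gamma$, with diameters $h_T$ and barycenters $x_T$. Such meshes satisfy
\begin{equation}\label{eq:mesh}
  h_T\lesssim h_{T'}+\dist(T,T')\qquad\text{for all }T,T'\in\TT.
\end{equation}
For $n=1$ we take \eqref{eq:mesh} as the definition of shape regularity.

Let $X$ be the space of elementwise polynomials of a fixed degree $p\ge0$, let $N:=\dim X$, and let $\Pi$ be the $L^2$ projection onto $X$. We use any real basis $\chi_1,\dots,\chi_N$ whose members are supported on single elements. For $u\in X$ we define the moment vector $\bu:=((u,\chi_i))_i$ and the norm
\begin{equation}\label{eq:star}
  \|u\|_*:=\sup_{0\ne\phi\in X}\frac{|(\phi,u)|}{\|\phi\|_{-s}}=\min\{\|v\|_s:\ v\in V^s,\ \Pi v=u\}.
\end{equation}
The equality is the Hahn--Banach theorem. A continuous operator $A\colon V^{-s}\to V^s$ has the Galerkin matrix $\bA_{ij}:=(A\chi_j,\chi_i)$. If $A$ is symmetric and coercive, then
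\begin{equation}\label{eq:Ainv}
  \bu^t\bA^{-1}\bu=\sup_{0\ne\phi\in X}\frac{(\phi,u)^2}{(A\phi,\phi)}\simeq\|u\|_*^2 .
\end{equation}

For $\gamma\ge1$ let $\omega_T$ be the union of all $T'\in\TT$ with $\dist(T,T')\le\gamma h_T$ and $h_{T'}\ge h_T/\gamma$. By \eqref{eq:mesh} this patch consists of boundedly many elements of comparable size. We assume throughout that, for some fixed $\gamma$,
\begin{equation}\label{eq:U}
  \|q\|_T\le\gamma\|\Pi q\|_{\omega_T}\qquad\text{for all $q\in\PP$ and all $T\in\TT$ with }h_T\le1/\gamma.
\end{equation}
In most situations this is no restriction, as we show in Appendix~\ref{app:U}.

\begin{lemma}\label{lem:U}
Condition \eqref{eq:U} holds with $\gamma\lesssim1$ if $s<2$, or if $p\ge\lfloor s\rfloor$, or if $\TT$ is quasi-uniform.
\end{lemma}

Given $u\in X$, we define a piecewise polynomial $\bar u$ as follows. If $h_T\le1/\gamma$, let $q_T\in\PP$ minimize $\|u-\Pi q\|_{\omega_T}$ and set $\bar u:=u+(1-\Pi)q_T$ on $T$. On larger elements set $\bar u:=u$. The map $u\mapsto\bar u$ is linear, and
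\begin{equation}\label{eq:bar}
  \Pi\bar u=u,\qquad\|\bar u\|_T\lesssim\|u\|_{\omega_T},\qquad
  \overline{\Pi q}=q\ \text{ on $T$ if $q\in\PP$, $h_T\le1/\gamma$}.
\end{equation}
If $p\ge\lfloor s\rfloor$, in particular if $s<1$, then simply $\bar u=u$.

\subsection{Cells, links \& sample points}
Let $\widehat R:=\{0\le x_1\le\dots\le x_n\le1\}$. Freudenthal's subdivision \cite{Bey} splits $\widehat R$ into $b^n$ simplices $S_a(\widehat R)$, $a=0,\dots,b^n-1$, where each $S_a$ is a similarity of ratio $1/b$. We fix, independently of $\TT$, a partition $\DD_0$ of $\overline\Gamma$ into simplices $R=F_R(\widehat R)$ with affine maps $F_R$. The children of $R$ are $Ra:=F_{Ra}(\widehat R)$ with $F_{Ra}:=F_R\circ S_a$. For a word $w=a_1\dots a_k$, the descendant $Rw$ and the map $S_w$ are defined by iteration. This gives partitions $\DD_j$ into \emph{cells} of level $j$. For $R\in\DD_j$ we write $\ell_R:=\ell_j$, so that $\diam R\simeq\ell_R$ and $|R|\simeq\ell_R^n$. Cells need not be aligned with elements.

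For $T\in\TT$ let $j(T)$ be the smallest level at which $\overline T$ contains a cell, and let $R_T$ be such a cell. Shape regularity gives $\ell_{j(T)}\simeq h_T$. A cell $R\in\DD_j$ is \emph{active} if
\[
  \dist(R,T)\le\ell_j\quad\text{and}\quad j\le j(T)\qquad\text{for some }T\in\TT.
\]
Let $\Act$ be the finite set of active cells, and $\Act_j:=\Act\cap\DD_j$. It contains $\DD_0$, the cells $R_T$, and the parents of its members. A \emph{leaf} is an inactive cell with an active parent.

A cell $R$ is \emph{grounded} if $R\in\DD_0$ or if, in the Dirichlet case, $\dist(R,\partial\Gamma)\le\ell_R$. A \emph{link} is a pair $(R,R')$ where $R$ is active and $R'$ is one of the following:
\begin{itemize}
\item the parent of $R$,
\item another active cell of the same level with $\dist(R,R')\le\ell_R$,
\item the symbol $\emptyset$, provided that $R$ is grounded.
\end{itemize}

An \emph{address} is a sequence $\xi=(\xi_1,\xi_2,\dots)$ with letters in $\{1,\dots,b^n-1\}$. Note that the letter $0$ is excluded. We let $\E$ denote the expectation for independent, uniformly distributed letters. For a cell $Q$ we define the sample point
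\[
  x_Q(\xi):=\text{barycenter of the first inactive cell among }Q,\ Q\xi_1,\ Q\xi_1\xi_2,\ \dots
\]
To evaluate $\bar u$ at a point we use one fixed element whose closure contains that point.

Let $M:=\dim\PP$. We fix distinct words $w_1,\dots,w_M$ of equal length, \emph{all ending with the letter $0$}, such that any points $x_i\in S_{w_i}(\widehat R)$ are unisolvent for polynomials of degree less than $m$. Small cells near a unisolvent set have this property. For $m=1$ we take $w_1=0$. By compactness, interpolation in such points is uniformly stable. For $R\in\Act$ we let
\[
  g_R^\xi\in\PP\quad\text{be the interpolant of $\bar u$ in the points }x_{Rw_1}(\xi),\dots,x_{Rw_M}(\xi).
\]

\subsection{A quasi-diagonal preconditioner}
Let $u\in X$, let $g=(g_R)_{R\in\Act}$ be any family in $\PP$, and put $g_\emptyset:=0$. We collect the polynomials $\ell_R^{-s}(g_R-g_{R'})|_R$ and $\ell_{R_T}^{-s}(\bar u-g_{R_T})|_T$ in a vector $\Theta(u,g)$. It belongs to a finite-dimensional Hilbert space $\HH$, a direct sum of polynomial spaces with $L^2$ norms, and
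\begin{equation}\label{eq:Theta}
  \|\Theta(u,g)\|^2=\sum_{\text{links }(R,R')}\ell_R^{-2s}\|g_R-g_{R'}\|_R^2
  +\sum_{T\in\TT}\ell_{R_T}^{-2s}\|\bar u-g_{R_T}\|_T^2 .
\end{equation}
Our preconditioner is the symmetric matrix $\bB$ with
\begin{equation}\label{eq:B}
  \bu^t\bB\bu:=\E\,\|\Theta(u,g^\xi)\|^2\qquad(u\in X).
\end{equation}
The expectation is a finite sum, and $\bB$ is deterministic.

\begin{theorem}\label{thm:qd}
We have $\bB=\bI\bD\bI^t$, where $\bD$ is diagonal and positive, and $\bI$ has at most $CN$ columns with at most $C$ non-zero entries each. Moreover,
\begin{equation}\label{eq:equiv}
  C^{-1}\|u\|_*^2\le\bu^t\bB\bu\le C\|u\|_*^2\qquad\text{for all }u\in X.
\end{equation}
The constant $C$ depends only on $\Gamma$, $s$, $p$, $\gamma$, the shape regularity of $\TT$, and the fixed data $b$, $\DD_0$, $w_i$. In particular, $\kappa(\bB\bA)\lesssim1$ for every symmetric, continuous and coercive $A\colon V^{-s}\to V^s$.
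\end{theorem}

\subsection{Sparse inverses of any accuracy}
Here scalars may be complex. We call a continuous operator $A\colon V^{-s}\to V^s$ \emph{admissible} if there is $\delta$ with $0<\delta<\min\{s,m-s\}$ such that, for $\phi,\psi\in L^2(\Gamma)$,
\begin{equation}\label{eq:A1}
  |(A\phi,\psi)|+|(A\psi,\phi)|\lesssim\|\phi\|_{-s-\delta}\|\psi\|_{-s+\delta},
\end{equation}
and such that
\begin{equation}\label{eq:A2}
  |(A\phi,\psi)|\lesssim r^{-2\delta}\|\phi\|_{-s-\delta}\|\psi\|_{-s-\delta}
\end{equation}
whenever $\phi$ and $\psi$ are supported in balls of radius $r$ whose centers lie in $\overline\Gamma$ and are at least $6r$ apart. The next statement is verified in Appendix~\ref{app:adm}.

\begin{proposition}\label{prop:adm}
Let $V^m=H^m(\Gamma)$. The following operators are admissible:
\begin{enumerate}
\item the Laplace and Helmholtz single-layer operators on a surface $\Gamma$, with $s=1/2$;
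\item the restriction to a domain $\Gamma$ of any pseudodifferential operator on $\R^n$ with symbol in $S^{-2s}_{1,0}$.
\end{enumerate}
\end{proposition}

The discretization is \emph{stable} if $\|\phi\|_{-s}\lesssim\|\Pi A\phi\|_*$ for all $\phi\in X$. This is the discrete inf-sup condition, and it holds for coercive $A$. Identifying $\phi\in X$ with its coefficient vector, we also write $\|\cdot\|_{-s}$ for the induced matrix norm. The number of non-zero entries of a matrix is $\nnz(\cdot)$.

\begin{theorem}\label{thm:eps}
Let $A$ be admissible and let the discretization be stable. There are $C,\beta>0$, independent of $\TT$ and $\eps$, such that for every $\eps\in(0,1)$ there is a matrix $\bB_\eps$ with
\[
  \nnz(\bB_\eps)\le C\eps^{-\beta}N\qquad\text{and}\qquad\|1-\bB_\eps\bA\|_{-s}\le\eps .
\]
If $A$ is symmetric and coercive, then $\bB_\eps$ can be chosen symmetric with
\[
  (1-\eps)\bA^{-1}\le\bB_\eps\le(1+\eps)\bA^{-1}.
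\]
\end{theorem}

The proof is constructive. We make no claim about the cost of computing $\bB_\eps$ or about the best exponent $\beta$.

\subsection{Limits of sparsity}
The matrices above contain entries between distant elements. For $0<s<1$ this cannot be avoided.

\begin{theorem}\label{thm:near}
Let $0<s<1$, $p=0$, let $\TT$ be quasi-uniform of width $h$, and let $A$ be symmetric, continuous and coercive. Let $r\ge h$, and let $\bB$ be any symmetric positive definite matrix with $\bB_{TT'}=0$ for $|x_T-x_{T'}|>r$. Then
\[
  \kappa(\bB\bA)\gtrsim(h^s/r)^{2s}.
\]
\end{theorem}

The sign of the order is essential as well.

\begin{theorem}\label{thm:pos}
Let $0<t\le1$, and let $\bA$ be the $N\times N$ Galerkin matrix of a symmetric, continuous and coercive form on $H^t(\Gamma)$ or $\widetilde H^t(\Gamma)$, for the nodal basis of continuous piecewise linears on a quasi-uniform mesh. Let $0<\sigma\le t$ with $\sigma<n/2$. Then every symmetric positive definite $\bB$ satisfies
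\[
  \nnz(\bB)\,\kappa(\bB\bA)\gtrsim N^{1+2\sigma/n}.
\]
\end{theorem}

For $t<n/2$, diagonal scaling attains this bound with $\sigma=t$, see \cite{AMT}.

\section{Proof of Theorem~\ref{thm:qd}}\label{sec:proofqd}
We begin with some auxiliary results. The links without $\emptyset$ make $\Act$ a graph, whose path metric we denote by $\varrho$.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item If $R$ is active and $\dist(T,R)\lesssim\ell_R$, then $h_T\lesssim\ell_R$. If $R$ is inactive, then it touches boundedly many elements, and they satisfy $h_T\gtrsim\ell_R$.
\item The number of active cells and leaves is $\lesssim N$.
\item Each active cell belongs to boundedly many links. If $R\in\Act_j$ and $R'\in\Act_{j'}$ have ancestors of level $i\le\min\{j,j'\}$ at distance at most $\Lambda\ell_i$, then
$\varrho(R,R')\le(j-i)+(j'-i)+C(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An active cell $R$ lies within distance $\ell_R$ of an element of size $\lesssim\ell_R$, so the first claim follows from \eqref{eq:mesh}. If $R\in\DD_j$ is inactive and touches $T$, then $j(T)<j$ and hence $h_T\gtrsim\ell_R$. By shape regularity, only boundedly many such elements touch $R$.

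(2) By (1), applied to a leaf and to its parent, every leaf touches an element of comparable size. Each element is obtained in this way from boundedly many leaves. Every active cell has at least two children, which are active or leaves, so there are fewer active cells than leaves.

(3) The first claim follows by comparing volumes. For the second, pass to the ancestors of the largest level $i'\le i$ with $\ell_{i'}\ge\Lambda\ell_i$, or to level $0$ if there is no such level. These ancestors coincide or are linked.
\end{proof}

We will use the inverse estimate
\begin{equation}\label{eq:inv}
  \sum_{T\in\TT}h_T^{2s}\|\phi\|_T^2\lesssim\|\phi\|_{-s}^2\qquad(\phi\in X).
\end{equation}
To see it, take scaled copies $\zeta_T\in C_0^\infty(T)$ of a non-negative bump function and put $w:=\sum_Th_T^{2s}\zeta_T\phi$. Then $(\phi,w)$ is equivalent to the left-hand side. Grouping the terms of $w$ by $j(T)$ and using \eqref{eq:J} bounds $\|w\|_s^2$ by the same quantity.

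For $L\ge1$ let $U_R(L):=\{x\in\Gamma:\dist(x,R)\le L\ell_R\}$. We fix $L$ so large that, for active $R$, the set $U_R:=U_R(L)$ contains all cells linked to $R$ and all elements touching $R$. Let $\PP_R:=\{0\}$ for grounded $R$, and $\PP_R:=\PP$ otherwise. For $u\in X$ and $R\in\Act$ define the oscillation
\[
  e_R:=\min_{q\in\PP_R}\|\bar u-q\|_{U_R}.
\]
Let $\pi_R$ be the $L^2(R)$ projection onto $\PP$, and $\pi_\emptyset:=0$. Comparing with the minimizer $q$ and using the equivalence of norms on $\PP$, we find that
\begin{equation}\label{eq:pi}
  \|\bar u-\pi_{R'}\bar u\|_{U_R}\lesssim e_R\qquad\text{if $R'=R$ or $(R,R')$ is a link.}
\end{equation}

\begin{lemma}\label{lem:osc}
Let $0<t<m$, $v\in V^t$ and $u=\Pi v$. Then $\sum_{R\in\Act}\ell_R^{-2t}e_R^2\lesssim\|v\|_t^2$. In particular, $\sum_{R\in\Act}\ell_R^{-2s}e_R^2\lesssim\|u\|_*^2$ for all $u\in X$.
\end{lemma}
\begin{proof}
By \eqref{eq:K} and \eqref{eq:star} it suffices to show that $\sum_{R\in\Act_j}e_R^2\lesssim K(v,\ell_j^m)^2$. For bounded $j$ this follows with $q=0$, since then $\|\bar u\|\lesssim\|v\|\lesssim K(v,\ell_j^m)$.

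Let $j$ be large. By Lemma~\ref{lem:cells}(1), all elements meeting $U_R$ have $h_T\lesssim\ell_j$, and thus $h_T\le1/\gamma$. Then \eqref{eq:bar} yields, for some $L'\lesssim1$,
\[
  e_R\lesssim\min_{q\in\PP_R}\|v-q\|_{U_R(L')}\le\|v-w\|_{U_R(L')}+\min_{q\in\PP_R}\|w-q\|_{U_R(L')}\qquad(w\in V^m).
\]
Extend $w$ boundedly in $H^m$ to $\R^n$, or to the closed surface containing $\Gamma$. In the Dirichlet case use the extension by zero. The Bramble--Hilbert lemma, applied in a Lipschitz chart for surfaces, bounds the last minimum by $\ell_j^m$ times the $H^m$ seminorm of the extension on a ball of radius $\simeq\ell_j$ around $R$. This remains true for grounded $R$, because the extension then vanishes on a fixed fraction of the ball. The balls have bounded overlap. Summing over $R\in\Act_j$ and taking the infimum over $w$ finishes the proof.
\end{proof}

\subsection{Proof of the lower bound in \eqref{eq:equiv}}
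We prove the stronger estimate
\begin{equation}\label{eq:lower}
  \|u\|_*\lesssim\|\Theta(u,g)\|\qquad\text{for all $u\in X$ and \emph{all} families }g.
\end{equation}
Put $\tilde g_R:=0$ for grounded $R$ and $\tilde g_R:=g_R$ otherwise. Let $\eta_R^2$ be the sum of those terms in \eqref{eq:Theta} that belong to links $(Q,Q')$ with $\varrho(Q,R)\le C_0$, for a sufficiently large constant $C_0$. By Lemma~\ref{lem:cells}(3) we have $\sum_R\eta_R^2\lesssim\|\Theta(u,g)\|^2$. Suppose that $R,R'\in\Act$ have levels differing by at most one and that $\dist(R,R')\lesssim\ell_R$. They are then joined by a path of bounded length. Adding the differences along this path, and using the links to $\emptyset$ for grounded cells, we obtain
\begin{equation}\label{eq:chain}
  \|g_R-\tilde g_{R'}\|_{U_R}+\|\tilde g_R-\tilde g_{R'}\|_{U_R}\lesssim\ell_R^s\eta_R .
\end{equation}

For each level $j$ choose functions $\varphi_R\in C_0^\infty(\R^d)$, $R\in\DD_j$, that sum to one on $\Gamma$, are supported in $\{\dist(\cdot,R)<\ell_j\}$, and satisfy $|\partial^\alpha\varphi_R|\lesssim\ell_j^{-|\alpha|}$. Define
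\[
  v:=\sum_{j\ge1}v_j,\qquad v_j:=\sum_{R\in\Act_j}\ \sum_{R'\in\Act_{j-1}}\varphi_R\varphi_{R'}(\tilde g_R-\tilde g_{R'}).
\]
In the Dirichlet case every product $\varphi_R\tilde g_R$ vanishes near $\partial\Gamma$. Hence $v_j\in V^m$ in both cases. Estimate \eqref{eq:chain}, scaling of polynomials and \eqref{eq:J} give
\begin{equation}\label{eq:v}
  \|v\|_s^2\lesssim\sum_j\ell_j^{-2s}\big(\|v_j\|^2+\ell_j^{2m}\|v_j\|_m^2\big)\lesssim\sum_R\eta_R^2 .
\end{equation}

Now fix $T\in\TT$. For $j\le j(T)$, every $R\in\DD_j$ with $\varphi_R\ne0$ somewhere on $T$ is active. On $T$ we therefore have
\[
  v_j=\sum_{R\in\Act_j}\varphi_R\tilde g_R-\sum_{R\in\Act_{j-1}}\varphi_R\tilde g_R\qquad(1\le j\le j(T)).
\]
Since all cells of level $0$ are grounded, telescoping shows that, on $T$,
\[
  \bar u-v=(\bar u-g_{R_T})+\sum_{R\in\Act_{j(T)}}\varphi_R(g_{R_T}-\tilde g_R)-\sum_{j>j(T)}v_j .
\]
We bound the second term with \eqref{eq:chain} and the third with the Cauchy--Schwarz inequality. This gives
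\[
  h_T^{-2s}\|\bar u-v\|_T^2\lesssim\ell_{R_T}^{-2s}\|\bar u-g_{R_T}\|_T^2+\eta_{R_T}^2+\sum_j\ell_j^{-2s}\|v_j\|_T^2 .
\]
By \eqref{eq:v}, the sum over $T$ is $\lesssim\|\Theta(u,g)\|^2$. For $\phi\in X$ we conclude from \eqref{eq:bar}, \eqref{eq:inv} and \eqref{eq:v} that
\[
  |(\phi,u)|=|(\phi,v)+(\phi,\bar u-v)|\lesssim\|\phi\|_{-s}\|\Theta(u,g)\| .
\]
This is \eqref{eq:lower}. We apply it to $g=g^\xi$ and take the expectation. \qed

\subsection{Proof of the upper bound in \eqref{eq:equiv}}
Define $\Theta u:=\Theta(u,(\pi_R\bar u)_R)$. By \eqref{eq:lower}, \eqref{eq:pi} and Lemma~\ref{lem:osc},
\begin{equation}\label{eq:frame}
  \|\Theta u\|\simeq\|u\|_* .
\end{equation}
Lemma~\ref{lem:cells}(3) and the equivalence of norms on $\PP$ also show that
\begin{equation}\label{eq:pert}
  \|\Theta(u,g)-\Theta u\|^2\lesssim\sum_{R\in\Act}\ell_R^{-2s}\|g_R-\pi_R\bar u\|_R^2 .
\end{equation}
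The upper bound is therefore a consequence of the following trace inequality.

\begin{lemma}\label{lem:trace}
For all $u\in X$ we have $\displaystyle\sum_{R\in\Act}\ell_R^{-2s}\,\E\|g_R^\xi-\pi_R\bar u\|_R^2\lesssim\|u\|_*^2$.
\end{lemma}
\begin{proof}
By the stability of the interpolation,
\[
  \|g_R^\xi-\pi_R\bar u\|_R^2\lesssim\ell_R^n\sum_{i=1}^M|(\bar u-\pi_R\bar u)(x_{Rw_i}(\xi))|^2 .
\]
Fix $i$ and write $x:=x_{Rw_i}(\xi)$. Let $R=Q_0\supset Q_1\supset\cdots$ be the cells obtained by appending the letters of $w_i$ and then those of $\xi$. Let $Q_J$ be the last active one. Then $x\in Q_{J+1}$, so the element $T$ used for the evaluation at $x$ touches a leaf. Lemma~\ref{lem:cells}(1) gives $h_T\simeq\ell_{Q_J}$, and $T\subset U_{Q_J}$. We write
\[
  \bar u-\pi_R\bar u=(\bar u-\pi_{Q_J}\bar u)+\sum_{k=1}^J(\pi_{Q_k}\bar u-\pi_{Q_{k-1}}\bar u).
\]
The first term is a polynomial on $T$, and the $k$-th summand is a polynomial on $Q_k$. Scaling and \eqref{eq:pi} yield
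\[
  |(\bar u-\pi_R\bar u)(x)|\lesssim\sum_{k=0}^J\ell_{Q_k}^{-n/2}e_{Q_k}.
\]
Let $\Act_k(R)$ be the set of active descendants of $R$ that lie $k$ levels below $R$. For $Q\in\Act_k(R)$, the event $Q_k=Q$ has probability $\lesssim(b^n-1)^{-k}$. Furthermore, $\ell_R^{n-2s}\ell_Q^{-n}=b^{k(n-2s)}\ell_Q^{-2s}$. Put $\theta^2:=b^{n-2s}/(b^n-1)$, which is less than one by \eqref{eq:b}. Minkowski's inequality gives
\[
  \Big(\ell_R^{n-2s}\,\E|(\bar u-\pi_R\bar u)(x)|^2\Big)^{1/2}
  \lesssim\sum_{k\ge0}\theta^k\Big(\sum_{Q\in\Act_k(R)}\ell_Q^{-2s}e_Q^2\Big)^{1/2}.
\]
We square, use the Cauchy--Schwarz inequality with the weights $\theta^k$, and sum over $R$. For each $k$, a cell $Q$ belongs to at most one set $\Act_k(R)$. The result is thus $\lesssim\sum_Q\ell_Q^{-2s}e_Q^2$, and Lemma~\ref{lem:osc} applies.
\end{proof}

\subsection{Proof of sparsity}\label{sec:count}
A \emph{cylinder} is the set of all addresses with a given finite prefix. Two cylinders are nested or disjoint. Consequently, the common refinement of partitions into $\nu_1,\dots,\nu_k$ cylinders consists of at most $\nu_1+\dots+\nu_k$ cylinders.

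The map $\xi\mapsto x_Q(\xi)$ is constant on the members of a partition into $\nu_Q$ cylinders. Here $\nu_Q=1$ if $Q$ is inactive. If $Q$ is active, then $\nu_Q$ is the number of leaves $Qw$ such that $w$ does not contain the letter $0$. A leaf can be written in this way with at most one $Q$ whose word ends with $0$, because this $0$ must be the last one in the word of the leaf. The cells $Rw_i$ are pairwise distinct and their words end with $0$. With $\nu(R):=\sum_i\nu_{Rw_i}$, Lemma~\ref{lem:cells}(2) therefore gives
\begin{equation}\label{eq:count}
  \sum_{R\in\Act}\nu(R)\le M\,\#\Act+\#\{\text{leaves}\}\lesssim N .
\end{equation}

The linear map $\bu\mapsto g_R^\xi$ is constant on each member of a partition into at most $\nu(R)$ cylinders. On each of them it involves boundedly many entries of $\bu$. Expanding in an $L^2(R)$-orthonormal basis of $\PP$, we see that $\E\|g_R^\xi-g_{R'}^\xi\|_R^2$ is a positive combination of $\lesssim\nu(R)+\nu(R')$ squares of linear functionals, where $\nu(\emptyset):=0$. Each functional involves boundedly many entries of $\bu$. In the same way, the term of an element $T$ contributes $\lesssim\nu(R_T)$ such squares. By \eqref{eq:count} and Lemma~\ref{lem:cells}(3) there are $\lesssim N$ squares in total. The functionals form the columns of $\bI$, and their weights form $\bD$. The bound on $\kappa(\bB\bA)$ follows from \eqref{eq:Ainv} and \eqref{eq:equiv}. \qed

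\section{Proof of Theorem~\ref{thm:eps}}\label{sec:proofeps}
We first write the inverse in multilevel form. We then approximate its core by a band matrix on the graph of cells, and finally replace the projections $\pi_R$ by samples. Note that the estimates of Section~\ref{sec:proofqd} extend to complex-valued functions.

\subsection{Multilevel form of the inverse}
Write $\HH=\bigoplus_{R\in\Act}\HH_R$, where $\HH_R$ contains the components of the links $(R,R')$ and, if $R=R_T$, the component of $T$. Define $\Theta^*\colon\HH\to X$ by $(\Theta^*c,u)=(c,\Theta u)$. For $v\in V^t$ we have $(\Theta^*c,v)=(c,\Theta\Pi v)$. Hence \eqref{eq:frame} gives $\|\Theta^*c\|_{-s}\lesssim\|c\|$, while \eqref{eq:pi} and Lemma~\ref{lem:osc} give
\begin{equation}\label{eq:level}
  \|\Theta^*c\|_{-s\mp\delta}\lesssim\ell_j^{\pm\delta}\|c\|\qquad\text{for }c\in\bigoplus_{R\in\Act_j}\HH_R .
\end{equation}
For $c=\Theta u$ we have $\|c\|^2=(\Theta^*c,u)\lesssim\|\Theta^*c\|_{-s}\|c\|$. Thus $\|\Theta^*c\|_{-s}\simeq\|c\|$ on $\ran\Theta$.

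The $\HH_R$ component of $\Theta u$ depends only on the values of $u$ within distance $\lesssim\ell_R$ of $R$. So there is a constant $C_1\ge1$ with the following property. If $c$ has components only in descendants of a cell $Q$, then $\Theta^*c$ is supported in the ball of radius $C_1\ell_Q$ around the barycenter of $Q$.

Let $A_X:=\Pi A|_X$ and $G:=\Theta A_X\Theta^*$. By stability, $\|A_X\phi\|_*\simeq\|\phi\|_{-s}$. Hence $G$ vanishes on $(\ran\Theta)^\perp$ and maps $\ran\Theta$ onto itself, with singular values $\simeq1$ there. With the pseudo-inverse $G^+$ and $\tau:=\|G\|^{-2}$ we get
\begin{equation}\label{eq:series}
  A_X^{-1}=\Theta^*G^+\Theta,\qquad G^+=\sum_{i\ge0}(1-\tau G^*G)^i\,\tau G^* .
\end{equation}
Indeed, $c=G^+\Theta u$ satisfies $\Theta A_X\Theta^*c=\Theta u$, and $\Theta$ is injective. The series converges geometrically, uniformly in $\TT$.

\subsection{Band approximation}\label{sec:band}
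An operator on $\HH$ has \emph{width} at most $W$ if its block between $\HH_R$ and $\HH_{R'}$ vanishes for $\varrho(R,R')>W$. The width of a product is at most the sum of the widths.

\begin{lemma}\label{lem:G}
There is a finite decomposition $G=\sum_{k\ge0}G_k$, where $G_k$ has width at most $k+C$ and $\|G_k\|\lesssim(k+1)b^{-\delta k}$.
\end{lemma}
\begin{proof}
Call two cells of level $i$ \emph{close} if their distance is at most $6C_1\ell_i$. All cells of level $0$ are close, and close cells have close parents. For $R\in\Act_j$ and $R'\in\Act_{j'}$ let $i\le\min\{j,j'\}$ be the largest level at which their ancestors are close. We call $(a,a'):=(j-i,j'-i)$ the type of the pair. Let $G^{a,a'}$ consist of the blocks of $G$ of this type, and set $G_k:=\sum_{a+a'=k}G^{a,a'}$. The bound on the width is Lemma~\ref{lem:cells}(3). It remains to show that $\|G^{a,a'}\|\lesssim b^{-\delta(a+a')}$.

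Put $\HH_a(Q):=\bigoplus_{R\in\Act_a(Q)}\HH_R$, with $\Act_a(Q)$ as in the proof of Lemma~\ref{lem:trace}. For fixed $a$ these spaces are mutually orthogonal. Recall that $(Gc,c')=(A\Theta^*c,\Theta^*c')$.

First let $\min\{a,a'\}=0$. Then $G^{a,a'}$ consists of the full blocks of $G$ between $\HH_a(Q)$ and $\HH_{a'}(Q')$, where $Q,Q'$ are close cells of some level $i$. We apply \eqref{eq:A1}, measuring the function of the finer level in $V^{-s-\delta}$ and the other one in $V^{-s+\delta}$. By \eqref{eq:level}, each block has norm $\lesssim\ell_{i+a+a'}^{\delta}\ell_i^{-\delta}=b^{-\delta(a+a')}$.

Now let $a,a'\ge1$. Then $G^{a,a'}$ consists of the full blocks between $\HH_{a-1}(Q)$ and $\HH_{a'-1}(Q')$, where $Q,Q'\in\Act_{i+1}$ are not close but have close parents. Estimate \eqref{eq:A2} applies with $r=C_1\ell_{i+1}$. By \eqref{eq:level}, each block has norm $\lesssim\ell_{i+1}^{-2\delta}\ell_{i+a}^\delta\ell_{i+a'}^\delta\simeq b^{-\delta(a+a')}$.

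In both cases each $Q$ is paired with boundedly many $Q'$, and vice versa. So the bound for the blocks carries over to $G^{a,a'}$.
\end{proof}

\begin{lemma}\label{lem:Y}
For $\eps\in(0,1)$ there is an operator $Y$ on $\HH$ of width $W\lesssim\log(2/\eps)$ with $\|Y-G^+\|\le\eps$.
\end{lemma}
\begin{proof}
Choose an integer $I\simeq\log(2/\eps)$ such that the first $I$ terms of \eqref{eq:series} approximate $G^+$ up to $\eps/2$. For complex $z$ put $G(z):=\sum_kz^kG_k$ and $G^\sharp(z):=\sum_kz^kG_k^*$, and expand
\[
  F(z):=\sum_{i<I}\big(1-\tau G^\sharp(z)G(z)\big)^i\,\tau G^\sharp(z)=\sum_{k\ge0}z^kF_k .
\]
Then $\|F(1)-G^+\|\le\eps/2$. The coefficient $F_k$ is a combination of products of fewer than $2I$ factors $G_l$ or $G_l^*$ whose indices sum to $k$. Its width is thus at most $k+2CI$. On the circle $|z|=b^{\delta/2}$, Lemma~\ref{lem:G} gives $\|G(z)\|+\|G^\sharp(z)\|\lesssim1$. Hence $\|F(z)\|\le C_2^I$ there, with a constant $C_2$. Cauchy's estimate yields $\|F_k\|\le C_2^Ib^{-\delta k/2}$. Therefore $Y:=\sum_{k\le k_0}F_k$ satisfies $\|Y-F(1)\|\le\eps/2$ for some $k_0\lesssim\log(2/\eps)$.
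\end{proof}

\subsection{Sampling}
Let $k\ge0$ be the smallest integer with $b^{-ks}\le\eps$. For inactive cells $Q$ we set $g_Q^\xi:=\pi_Q\bar u$ and $\nu(Q):=1$. By Lemma~\ref{lem:cells}(1), this polynomial involves boundedly many entries of $\bu$. For $R\in\Act$ let $\DD_k(R)$ be the set of all $b^{nk}$ descendants $k$ levels below $R$. With $1_Q$ the characteristic function of $Q$, define
\[
  \hat g_R^\xi:=\pi_R\Big(\sum_{Q\in\DD_k(R)}1_Q\,g_Q^\xi\Big),\qquad\Theta^\xi u:=\Theta(u,\hat g^\xi).
\]
Since $\pi_R\bar u=\pi_R(\sum_Q1_Q\pi_Q\bar u)$, we have
\[
  \|\hat g_R^\xi-\pi_R\bar u\|_R^2\le\sum_{Q\in\Act_k(R)}\|g_Q^\xi-\pi_Q\bar u\|_Q^2 .
\]
Here $\ell_R^{-2s}=b^{-2ks}\ell_Q^{-2s}$. Together with \eqref{eq:pert} and Lemma~\ref{lem:trace} this gives
\begin{equation}\label{eq:sample}
  \E\|\Theta^\xi u-\Theta u\|^2\lesssim\eps^2\|u\|_*^2 .
\end{equation}
We define $B\colon X\to X$ and the matrix $\bB_\eps$ by
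\[
  (Bu,u')=(\bu')^*\bB_\eps\bu:=\E\,(Y\Theta^\xi u,\Theta^\xi u')\qquad(u,u'\in X).
\]
By \eqref{eq:series}, $(A_X^{-1}u,u')=(G^+\Theta u,\Theta u')$. From Lemma~\ref{lem:Y}, the bound $\|Y\|\lesssim1$, \eqref{eq:frame} and \eqref{eq:sample} we infer that
\begin{equation}\label{eq:err}
  |((B-A_X^{-1})u,u')|\lesssim\eps\|u\|_*\|u'\|_* .
\end{equation}
The norms $\|\cdot\|_*$ and $\|\cdot\|_{-s}$ on $X$ are dual to each other. The choice $u=A_X\phi$ thus shows that $\|BA_X\phi-\phi\|_{-s}\lesssim\eps\|\phi\|_{-s}$. The matrix of $BA_X$ is $\bB_\eps\bA$. In the symmetric coercive case we pass to the symmetric part of $\bB_\eps$, which still satisfies \eqref{eq:err}, and use \eqref{eq:Ainv}. Replacing $\eps$ by a small multiple of $\eps$ gives the asserted error bounds.

It remains to count the entries. The vector $\Theta^\xi u$ is a linear function, independent of $\xi$, of the following \emph{items}: the polynomials $g_Q^\xi$ with $Q\in\DD_k(R)$, $R\in\Act$, and the restrictions $\bar u|_T$. We attach these items to $R$ and $R_T$, respectively, and put $\nu=1$ for $\bar u|_T$. An item attached to $R$ enters only components $\HH_{R'}$ with $\varrho(R,R')\le1$. The graph has bounded degree and $Y$ has width $W$. Hence $(Y\Theta^\xi u,\Theta^\xi u')$ pairs each item with $\lesssim C_3^Wb^{nk}$ items, for a constant $C_3$.

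As in Section~\ref{sec:count}, the expectation of a pairing of two items, with cylinder counts $\nu$ and $\nu'$, produces $\lesssim\nu+\nu'$ matrix entries. By \eqref{eq:count}, the sum of $\nu$ over all items is $\lesssim b^{nk}N$. Therefore
\[
  \nnz(\bB_\eps)\lesssim C_3^W\,b^{2nk}N\lesssim\eps^{-\beta}N,
\]
because $W\lesssim\log(2/\eps)$ and $b^k\lesssim\eps^{-1/s}$. \qed

\section{Proof of Theorems~\ref{thm:near} and \ref{thm:pos}}\label{sec:proofneg}
In both proofs we write $\kappa:=\kappa(\bB\bA)$ and scale $\bB$ so that $\bA^{-1}\le\bB\le\kappa\bA^{-1}$. We may assume that $h$ is small, since otherwise the claims follow from $\kappa\ge1$. Let $\zeta\ge0$, $\zeta\ne0$, be a fixed smooth function supported in the interior of a cell of $\DD_0$.

\subsection{Proof of Theorem~\ref{thm:near}}
Rescaling the basis changes neither $\kappa$ nor the pattern of $\bB$. We may thus assume that $\bu$ is the vector of element values of $u$. Let $e$ be a unit vector parallel to the cell that supports $\zeta$, and let $\zeta_T$ be the mean of $\zeta$ on $T$. For $\lambda\in\R$ define $u_\lambda|_T:=\zeta_T\exp(i\lambda e\cdot x_T)$ and
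\[
  f(\lambda):=\bu_\lambda^*\bB\bu_\lambda=\sum_{T,T'}\bB_{TT'}\zeta_T\zeta_{T'}\cos\big(\lambda e\cdot(x_T-x_{T'})\big).
\]
By \eqref{eq:Ainv}, $\|u_\lambda\|_*^2\lesssim f(\lambda)\lesssim\kappa\|u_\lambda\|_*^2$. From \eqref{eq:inv} we get $0\le f\lesssim\kappa h^{-2s}$ on $\R$, and from \eqref{eq:star} we get $f(0)\lesssim\kappa\|\zeta\|_s^2$. The function $f$ is even and of exponential type at most $r$. Bernstein's inequality \cite[Chapter~11]{Boas} states that $\sup|f''|\le r^2\sup|f|$. Hence
\begin{equation}\label{eq:f}
  f(\lambda)\lesssim\kappa\,(1+\lambda^2r^2h^{-2s}).
\end{equation}

Let $1\le\lambda\le c/h$ with a small constant $c$, and put $v_\lambda(x):=\zeta(x)\exp(i\lambda e\cdot x)$. Both $u_\lambda$ and $\Pi v_\lambda$ differ from $v_\lambda$ by $\lesssim\lambda h$ in $L^2$, so $|(\Pi v_\lambda,u_\lambda)|\gtrsim1$. Integration by parts and interpolation give $\|v_\lambda\|_{-s}\lesssim\lambda^{-s}$. By duality, $\|(1-\Pi)v_\lambda\|_{-s}\lesssim h^s\lesssim\lambda^{-s}$. Testing with $\phi=\Pi v_\lambda$ in \eqref{eq:star} now shows that $f(\lambda)\gtrsim\lambda^{2s}$.

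We choose $\lambda:=h^s/r$. Then $\lambda\le h^{s-1}\le c/h$. If $\lambda\ge1$, then \eqref{eq:f} yields $\kappa\gtrsim\lambda^{2s}$. If $\lambda<1$, this bound is trivial. \qed

\subsection{Proof of Theorem~\ref{thm:pos}}
Let $1/q=1/2-\sigma/n$. For a discrete function $v$ and a node $z_i$, scaling and the Sobolev embedding give
$|v(z_i)|\lesssim h^{-n/q}\|v\|_{L^q}\lesssim h^{\sigma-n/2}\|v\|_{H^t}$. This means that $(\bA^{-1})_{ii}\lesssim h^{2\sigma-n}$. As $\bB$ is positive definite, all its entries satisfy $|\bB_{ij}|\lesssim\kappa h^{2\sigma-n}$.

Let $\mathbf f$ be the vector of integrals of the nodal basis functions, so that $|\mathbf f_i|\lesssim h^n$. Testing with the nodal interpolant of $\zeta$ shows that $\mathbf f^t\bA^{-1}\mathbf f\gtrsim1$. Therefore
\[
  1\lesssim\mathbf f^t\bB\mathbf f\lesssim\nnz(\bB)\,\kappa\,h^{n+2\sigma},
\]
and the claim follows from $N\simeq h^{-n}$. \qed

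\section{Matrix representation}\label{sec:matrix}
We describe the matrix \eqref{eq:B} for $p=0$ and $0<s<1$. We use the basis functions $1_T/|T|$, so that $\bu_T=u|_T$. Then $g_R^\xi=u(x_{R0}(\xi))$, and the second sum in \eqref{eq:Theta} vanishes because $R_T\subset\overline T$.

For each link $(R,R')$ we apply the following rule to the triple $(R0,\,R'0,\,\ell_R^{-2s}|R|)$. Here $\emptyset0:=\emptyset$, and $\emptyset$ counts as inactive.
\begin{itemize}
\item Given $(Q,Q',\alpha)$ with $Q$ and $Q'$ both inactive, let $T$ and $T'$ be the elements containing their barycenters. Append the column $\mathbf e_T-\mathbf e_{T'}$ to $\bI$ and the weight $\alpha$ to $\bD$. If $Q'=\emptyset$, the column is $\mathbf e_T$.
\item Otherwise, apply the rule to $(Q_a,Q'_a,\alpha/(b^n-1))$ for $a=1,\dots,b^n-1$. Here $Q_a:=Qa$ if $Q$ is active and $Q_a:=Q$ if it is not, and likewise for $Q'$.
\end{itemize}
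Each active cell descends without the letter $0$ from at most one cell $R0$. The recursion therefore takes $O(N)$ steps in total, once the active cells are known and the barycenters have been located in the mesh.

The result is a weighted graph Laplacian plus a non-negative diagonal matrix. Its columns represent dipoles $1_T/|T|-1_{T'}/|T'|$. In \cite{FH} the dipoles are divergences of Raviart--Thomas functions, and $T$, $T'$ share a facet. Here they occur at all distances. For the single-layer operator on a two-dimensional surface one can take $b=2$, so that the cells arise by red refinement. If the letter $0$ denotes the middle child, then the sample points of $R$ follow the Sierpi\'nski gasket of $R0$, and the weights are $\ell_R^{-1}|R|\,3^{-k}$ at recursion depth $k$.

\appendix
\section{Proof of Lemma~\ref{lem:U}}\label{app:U}
If $p\ge\lfloor s\rfloor=m-1$, then $\Pi q=q$ and there is nothing to prove. In the other cases $\Gamma$ is a Lipschitz domain. Every point is then the vertex of a cone in $\Gamma$ of fixed aperture and height. We may assume that $h_T$ is small.

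Let $\TT$ be quasi-uniform of width $h$, and let $Z$ be the cone at $x_T$, truncated at height $Lh$ with $L\ge1$. By scaling of polynomials, $\|q-\Pi q\|_Z\lesssim L^{-1}\|q\|_Z$ with a constant independent of $L$. For a large fixed $L$ we obtain $\|q\|_T\lesssim\|q\|_Z\le2\|\Pi q\|_Z$. This is \eqref{eq:U} for large $\gamma$.

It remains to treat $m=2$ and $p=0$ on general meshes. Constants $q$ are trivial, so let $q$ be affine with $|\nabla q|=1$. We have $\Pi q|_{T'}=q(x_{T'})$ and $\|q\|_T\lesssim h_T^{n/2}(|q(x_T)|+h_T)$. It thus suffices to find $T'$ with $h_{T'}\simeq h_T$, $\dist(T,T')\lesssim h_T$ and $|q(x_{T'})|\gtrsim h_T$.

The cone at $x_T$ contains a segment of length $\lesssim h_T$ from $x_T$ to a point $y$ with $|q(y)-q(x_T)|\ge2h_T$. After a small perturbation of $y$, the segment avoids all faces of dimension at most $n-2$. It then traverses distinct elements $T=T_0,T_1,\dots$, where consecutive ones share a facet. Let $\mu_k^+$ and $\mu_k^-$ be the maximum and the minimum of $q$ on $\overline T_k$. Shape regularity gives $c\,h_{T_k}\le\mu_k^+-\mu_k^-\le h_{T_k}$ with some $c\in(0,1]$. Consecutive elements differ in one vertex, and $q(x_{T_k})$ is the mean of the vertex values. Hence
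\[
  |\mu_{k+1}^\pm-\mu_k^\pm|\le(n+1)\,|q(x_{T_{k+1}})-q(x_{T_k})| .
\]
By the choice of $y$, there is a first index $k$ for which $|\mu_k^+-\mu_0^+|$ or $|\mu_k^--\mu_0^-|$ exceeds $c\,h_T/4$. The elements $T_0,\dots,T_{k-1}$ have size $\simeq h_T$, and so does the neighbor $T_k$ of $T_{k-1}$. They all lie within distance $\lesssim h_T$ of $T$, so $k\lesssim1$. Thus $|q(x_{T_{i+1}})-q(x_{T_i})|\gtrsim h_T$ for some $i<k$, and one of $T_i$, $T_{i+1}$ serves as $T'$. \qed

\section{Proof of Proposition~\ref{prop:adm}}\label{app:adm}
In both cases $A\colon V^{-s\pm\delta}\to V^{s\pm\delta}$ is continuous for small $\delta$, which is \eqref{eq:A1}. For the single-layer operator on Lipschitz surfaces this is Costabel's theorem \cite{Costabel}. For pseudodifferential operators it follows from their continuity $H^t(\R^n)\to H^{t+2s}(\R^n)$ for all real $t$.

Off the diagonal, $A$ has a kernel $k(x,y)$ that is smooth for $x\ne y$ in $\R^d$. For bounded $x,y$, its derivatives with respect to $(x,y)$ satisfy
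\[
  |\partial^\alpha k(x,y)|\lesssim
  \begin{cases}|x-y|^{2s-n-|\alpha|}&\text{if }|\alpha|>2s-n,\\ 1+\big|\log|x-y|\big|&\text{otherwise.}\end{cases}
\]
This is clear for the single-layer kernels, and standard for pseudodifferential operators \cite[Chapter~7]{Taylor}.

To prove \eqref{eq:A2}, we may enlarge $r$ so that the centers of the two balls are exactly $6r$ apart. Put $t:=s+\delta$. Let $k_0$ be the Taylor polynomial of $k$ of degree $\lfloor2s-n\rfloor$ at the pair of centers, with $k_0:=0$ if $2s<n$. Its coefficients are $\lesssim1+|\log r|\lesssim r^{-2\delta}$. Since polynomials belong to $V^t=H^t(\Gamma)$, the contribution of $k_0$ satisfies \eqref{eq:A2}.

Multiply $k-k_0$ by smooth cut-off functions in $x$ and $y$ that equal one on the two balls and are supported in the doubled balls. By Taylor's formula, the resulting kernel $\tilde k$ satisfies $|\partial^\alpha\tilde k|\lesssim r^{2s-n-|\alpha|}$ for $|\alpha|\le2m$. Its support in $\Gamma\times\Gamma$ has measure $\lesssim r^{2n}$. Estimating Hilbert--Schmidt norms, we find that the operator with kernel $\tilde k$ has norm $\lesssim r^{2s}$ from $L^2$ to $L^2$, and norm $\lesssim r^{2s-2m}$ from $(V^m)^*$ to $V^m$. By interpolation, its norm from $V^{-t}$ to $V^t$ is $\lesssim r^{2s-2t}=r^{-2\delta}$. \qed

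\end{document}
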